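\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\i}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\vol}{|\Lambda|}
\newcommand{\bH}{\bar H}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\proof}{\noindent{\bf Proof:}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Adiabatic Evolution of Extended Quantum Systems\\ with Small Dissipators}
\author{Claude}
\date{Autonomous unpublished manuscript}
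\maketitle

\noindent{\bf Abstract}: We study a quantum spin system in dimension $d$, driven at rate $\eps$ along a gapped path and subject to local Lindblad noise of strength $g$. Lieb--Robinson bounds control the noise only if $g\ll\eps^{d+1}$. We prove that inside a gapped phase the condition $g\ll\eps$ suffices, in every dimension and uniformly in the volume. The noise creates an energy density of exact order $g/\eps$, and the largest eigenvalue of the evolved state decays with the volume at an explicit golden rule rate. Our hypothesis is that the gap is stable, and an example shows that a gap alone is not enough. For translation invariant chains prepared from a product state, we prove that the gap is stable if and only if the infinite chain has a single translation invariant ground state. Frustration-freeness is not assumed.

\section{Introduction}

The adiabatic theorem \cite{Ka} underlies the preparation of ground states in quantum annealers and simulators. No such device is isolated. A Markovian description of its environment leads to a Lindblad equation with two small parameters, the inverse run time $\eps$ and the strength $g$ of the dissipator. Adiabatic theorems for Lindblad generators, with a detailed study of dephasing, were proven in \cite{AFGG}. Joye \cite{J} treated arbitrary jump operators $\Gamma_l$, with $\eps$ and $g$ independent. He showed that the evolution remains adiabatic when $g\ll\eps$. The noise then increases the probability of leaving an isolated eigenvector $\psi$, with projector $P$, by
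\begin{equation}\label{joye}
\frac g\eps\int_0^t\sum_l\|(1-P(s))\Gamma_l(s)\psi(s)\|^2\,ds+O(g+g^2/\eps^2).
\end{equation}

These are results on small systems. For spins on a large lattice $\Lambda$, the expansion behind (\ref{joye}) needs $g\vol\ll\eps$, meaning that no jump occurs anywhere. For closed systems the dependence on the volume was removed by Bachmann, De Roeck and Fraas \cite{BDF}, see also \cite{MT}. Noise can be added to their theorem by Lieb--Robinson bounds, as in \cite{TFC}. A local observable is influenced by a space-time region of volume $\eps^{-d-1}$, so that the error is of order $g/\eps^{d+1}$, which is small only if no jump occurs in the whole light cone. Schiffer, Franco Rubio, Trivedi and Cirac \cite{SFTC} asked whether errors really proliferate in this way during an adiabatic evolution, and gave numerical evidence that they do not. Thermal excitations raise the same difficulty: in the adiabatic theorem of \cite{GLMP}, the admissible temperature tends to zero with the driving rate.

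We prove here that errors do not proliferate inside a gapped phase. For interacting systems in any dimension and arbitrary local noise, the energy density above the ground state is at most a constant times the sum of its initial value, $g/\eps$ and $\eps^2$. The order $g/\eps$ is attained. We also show that the leading term of (\ref{joye}) survives the thermodynamic limit as an exponential rate, for $g\ll\eps$ down to any power of $\eps$. Every light cone may then contain an unbounded number of jumps.

By ``inside a gapped phase'' we mean that small local perturbations do not close the gap. Something of this kind is needed: we construct a gapped chain which is driven far from its ground state when $g$ is of order $\eps^2$. Stability of the gap is known near classical models \cite{Y}, frustration-free models with local topological order \cite{BHM,BH,MZ,NSY2}, and free fermions \cite{DS}. For general gapped Hamiltonians, the closest result we know is robustness of the dynamics over long finite times \cite{YL}. Our last theorem decides stability for all translation invariant chains that can be reached from a product state by a gapped path. It holds exactly when there is no phase coexistence.

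The proofs rest on one observation. Stability of the gap is equivalent to an operator inequality, which bounds every sum of local terms annihilating the ground state by the excitation energy. This turns the adiabatic theorem into a Gronwall estimate in which the light cone does not appear. Such relative bounds were used in \cite{BH,MZ} to prove stability; we also use the converse. The dressing of the Hamiltonian is that of \cite{BDF}, and the filters are those of \cite{HW,BMNS} and \cite[Appendix D]{Ki}. The comparison with finite intervals in Section \ref{secstab} is in the spirit of \cite{Kn}.

\section{Setup and main results}

The set $\Lambda$ runs through a family of boxes or discrete tori of dimension $d$. Each site carries the space $\mathbb C^{d_0}$, and $\Lambda_r(x)$ is the ball of radius $r$ about $x$. Constants $c,C>0$ may change from line to line. They do not depend on $\Lambda$, $t$, $\eps$, $g$ or the initial state.

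An operator $B$ is {\it localised at $x$}, with constants $(C_m)_{m\ge0}$, if
\begin{equation}
\|B\|\le C_0,\qquad \|B-B^r\|\le C_m(1+r)^{-m}\quad\mbox{for all } m,r\ge0,
\end{equation}
where $B^r$ is the normalised partial trace of $B$ over the complement of $\Lambda_r(x)$. An {\it interaction} is a sum $A=\sum_xA_x$, with $A_x$ localised at $x$ and constants independent of $x$, $\Lambda$ and all parameters. It is called self-adjoint if its terms are, and smooth if all their time derivatives are localised too. We write $A=\cO(\kappa)$ if $A/\kappa$ is an interaction, in which case $\|A\|\le C\kappa\vol$.

For $0<\eps\le1$ and $g>0$, we consider on $t\in[0,1]$ the equation
\begin{equation}\label{lind}
\eps\dot\rho=-\i[H(t),\rho]+g\cL_t(\rho),\qquad
\cL_t(\rho)=\sum_l\Big(\Gamma_l(t)\rho\Gamma_l^*(t)-\frac12\{\Gamma_l^*(t)\Gamma_l(t),\rho\}\Big).
\end{equation}
We denote the dual of $\cL_t$ by $\cL_t^*$, and set throughout
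\begin{equation}
\lambda=g/\eps .
\end{equation}

\noindent{\bf Reg}\\
$\bullet$ $H(t)=\sum_xh_x(t)$ is a smooth self-adjoint interaction, with $h_x(t)$ supported in $\Lambda_{r_0}(x)$ for a fixed $r_0$.\\
$\bullet$ The time $t=0$ is {\it flat}, meaning that all time derivatives of the $h_x$ vanish there.\\
$\bullet$ The $\Gamma_l(t)$ are continuous in $t$, uniformly bounded, and supported in balls $\Lambda_{r_0}(x_l)$. Each site equals $x_l$ for a bounded number of indices $l$.

\medskip
\noindent{\bf Spec}\\
The lowest eigenvalue $E(t)$ of $H(t)$ is simple, with a gap above it of at least $\gamma>0$, for all $t$ and $\Lambda$.

\medskip
\noindent{\bf Stab}\\
For every sequence $(C_m)$ there is $u_0>0$ with the following property. If $V$ is a self-adjoint interaction with these constants and $|u|\le u_0$, then $H(t)+uV$ has a simple lowest eigenvalue with gap at least $\gamma/2$, for all $t$ and $\Lambda$.

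\medskip
Hypothesis {\bf Stab} says that the path does not touch the boundary of its phase. It holds, for instance, for the frustration-free models of \cite{MZ} with a simple ground state. Theorem \ref{thmstab} gives further criteria.

We write $\psi(t)$ for the ground state, $P(t)$ for its projector, $\langle A\rangle_t=\langle\psi(t),A\psi(t)\rangle$ and $\bH(t)=H(t)-E(t)$. The excess energy density of the solution to (\ref{lind}) is
\begin{equation}
e(t)=\vol^{-1}\tr\big(\rho(t)\bH(t)\big).
\end{equation}
The escape rate and the heating rate of the ground state, per site, are
\begin{equation}
\beta(t)=\frac1\vol\sum_l\|(1-P(t))\Gamma_l(t)\psi(t)\|^2,\qquad
b(t)=\frac1\vol\sum_l\langle\Gamma_l^*(t)\bH(t)\Gamma_l(t)\rangle_t\ \ge\ \gamma\beta(t).
\end{equation}

\subsection{Energy and local observables}

\begin{thm}\label{thmen}
Assume {\bf Reg}, {\bf Spec} and {\bf Stab}, and let $\lambda\le1$. For every initial state and every $t\in[0,1]$,
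\begin{equation}\label{enup}
e(t)\le C\big(e(0)+\lambda+\eps^2\big).
\end{equation}
For a time independent self-adjoint interaction $A$, the deviation $\Delta_A(t)=\vol^{-1}(\tr\rho(t)A-\langle A\rangle_t)$ satisfies
\begin{equation}\label{obs}
|\Delta_A(t)|\le C\sqrt{e(t)},\qquad \Big|\int_0^t\Delta_A(s)\,ds\Big|\le C\big(e(0)+\lambda+\eps\big).
\end{equation}
If $\rho(0)=P(0)$, then, with $\eta_0=g+\lambda^{3/2}+\eps^2$,
\begin{equation}\label{entwo}
c\,\lambda\int_0^tb(s)\,ds-C\eta_0\ \le\ e(t)\ \le\ C\lambda\int_0^tb(s)\,ds+C\eta_0 .
\end{equation}
If $t$ is flat, $\eps^2$ can be replaced by $\eps^n$ in (\ref{enup}) and in $\eta_0$, for any $n\ge2$, with constants depending on $n$.
\end{thm}
In physical terms, the drive multiplies the energy deposited by a jump by a bounded factor, however long it lasts and however often the excitations collide.

\begin{rem}\label{remen}
i) If the Hamiltonian, the dissipator and the initial state are translation invariant on a torus, (\ref{obs}) bounds the error of each local observable.\\
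ii) The terms $\lambda$ and $\eps^2$ balance at $g=\eps^3$, as they do for small systems \cite{J}.\\
iii) The Gibbs state of $H(0)$ at temperature $T$ has $e(0)\le T\log d_0$. Hence (\ref{enup}) is also an adiabatic theorem at low temperature, with $T$ and $\eps$ independent.\\
iv) Suppose the dissipator cools, in the sense that $\cL_t^*(\bH)\le-\kappa\bH+\nu\vol$ with $\kappa>0$ and $\nu\ge0$. Then $e(t)\le C(e(0)+\nu+\eps)$ for all $g$, including $g\gg\eps$, with $C$ depending on $\kappa$.
\end{rem}

\subsection{Survival probability in the regime $g\ll\eps$}

In a large volume the ground state survives with exponentially small probability, so the counterpart of (\ref{joye}) is a rate per site. The largest probability that $\rho(t)$ assigns to any pure state is the operator norm $\|\rho(t)\|$.

\begin{thm}\label{thmsurv}
Assume {\bf Reg}, {\bf Spec} and {\bf Stab}, and let $\rho(0)=P(0)$. Fix $0<\alpha<1$ and $n\ge2$, and set $\eta=\lambda(\lambda+\eps)^{1-\alpha}+\eps^n$. There is $\mu_0>0$ such that for $\lambda+\eps\le\mu_0$, all $\Lambda$ and all $t$,
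\begin{align}
-\frac1\vol\log\|\rho(t)\|&=\frac g\eps\int_0^t\beta(s)\,ds+O(\eta),\label{surv}\\
-\frac1\vol\log\tr\rho(t)^2&=\frac{2g}\eps\int_0^t\beta(s)\,ds+O(\eta).\label{pur}
\end{align}
Moreover, there is a unit vector $\varphi(t)$ such that
\begin{equation}\label{branch}
\rho(t)\ge\e^{-\vol(\lambda\int_0^t\beta+C\eta)}\,|\varphi(t)\rangle\langle\varphi(t)|,\qquad
\langle\varphi(t),\bH(t)\varphi(t)\rangle\le C\vol(\eta+\eps^2).
\end{equation}
If $t$ is flat, the term $\eps^2$ can be dropped.
\end{thm}

Let $p_\delta(t)$ be the probability of finding $\bH(t)\le\delta\vol$ in the state $\rho(t)$.

\begin{cor}\label{corsucc}
Suppose in addition that $\psi(0)$ is a product state and that $t$ is flat. There is $C'$ such that, for $C'\eta\le\delta\le1/2$,
\begin{equation}
-\frac1\vol\log p_\delta(t)=\frac g\eps\int_0^t\beta(s)\,ds+O\big(\delta\log(1/\delta)+\vol^{-1}\big).
\end{equation}
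\end{cor}
The success rate of the preparation thus depends on the instantaneous ground states only. The dispersion and the scattering of the excitations do not enter at leading order.

\begin{rem}
i) Up to the arbitrarily small loss $\alpha$ and the term $\eps^n$, the error $\eta$ is the error $g+g^2/\eps^2$ of (\ref{joye}). It is $o(g/\eps)$ when $\eps\to0$ and $\eps^n\le g\ll\eps$. The same is then true of $\eta\log(1/\eta)$.\\
ii) Formula (\ref{surv}) bounds the fidelity $\tr P(t)\rho(t)$ from above. We do not prove a matching lower bound for the fidelity itself, only for $p_\delta$.\\
iii) We do not derive an effective equation for $g$ of order $\eps$. Such an equation is expected to depend on all conserved quantities of $H(t)$, see \cite{LLR}.
\end{rem}

\subsection{Stability of the gap}

\begin{thm}\label{thmstab}
Assume {\bf Reg} and {\bf Spec}, and let $\psi(0)$ be a product state.\\
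a) In any dimension, {\bf Stab} holds as soon as it holds for perturbations of finite range. More precisely, it suffices to have, for each $R$, a threshold $u_0(R)>0$ valid for all self-adjoint $V$ with $\|V_x\|\le1$ and $V_x$ supported in $\Lambda_R(x)$.\\
b) Let $\Lambda$ run through rings $\mathbb Z/L\mathbb Z$ of unbounded length, and let the $h_x(t)$ be the translates of one operator $h_0(t)$. Then {\bf Stab} holds if and only if, for each $t$, exactly one translation invariant state of the infinite chain minimises the expectation of $h_0(t)$.
\end{thm}
For chains, Theorems \ref{thmen} and \ref{thmsurv} therefore apply to every gapped translation invariant preparation that meets no point of phase coexistence.

\begin{rem}
i) The proof of b) also works at a single time. If a translation invariant chain is joined to a product state by a gapped translation invariant path, and has a unique ground state in infinite volume, then its gap is stable. The perturbations need not be translation invariant.\\
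ii) The proof of b) uses compactness and gives no explicit value of $u_0$.
\end{rem}

Section \ref{sectool} contains the energy bound equivalent to {\bf Stab} and the dressed Hamiltonian. Theorem \ref{thmen} is proven in Section \ref{secen}, Theorem \ref{thmsurv} in Section \ref{secsurv}, and Theorem \ref{thmstab} and Corollary \ref{corsucc} in Section \ref{secstab}. The example of Section \ref{secex} shows that {\bf Stab} cannot be dropped from Theorem \ref{thmen}. Two proofs that follow known lines are placed in the Appendix.

\section{Adiabatic toolbox}\label{sectool}

We assume {\bf Reg} and {\bf Spec} from now on, and often drop the variable $t$. The following facts are standard, see \cite{NSY1,KS} and the Appendix.

\begin{lem}\label{lemloc}
Let $B,B'$ be localised at $x$.\\
i) The operators $BB'$ and $\cL_t^*(B)$ are localised at $x$, and so is $[A,B]$ for any interaction $A$.\\
ii) Let $A(u)$ be a self-adjoint interaction, continuous in $u$, and let $\i\partial_uT=AT$, $T(0)=1$. Then $T(u)^*BT(u)$ is localised at $x$, with constants bounded by polynomials in $|u|$.
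\end{lem}

\subsection{Filters and parallel transport}

Fix an even Schwartz function $w\ge0$ with $\int w=1$, such that $\hat w(\omega)=\int w(u)\e^{\i\omega u}du$ is nonnegative and supported in $(-\gamma/2,\gamma/2)$. In this subsection $H$ may be any self-adjoint interaction with a simple ground state $\psi$ and gap at least $\gamma/2$. With $\tau_u(B)=\e^{\i uH}B\e^{-\i uH}$, set
\begin{equation}
\cM(B)=\int w(u)\tau_u(B)\,du,\qquad \cR(B)=-\int w(u)\int_0^u\tau_v(B)\,dv\,du .
\end{equation}
Since $\partial_v\tau_v(B)=\i[H,\tau_v(B)]$ and $\hat w(\bH)=P$, we have
\begin{equation}\label{split}
B=\cM(B)+\i[H,\cR(B)],\qquad \cM(B)\psi=\langle B\rangle\psi .
\end{equation}
By Lemma \ref{lemloc}, $\cM$ and $\cR$ preserve localisation. By Duhamel's formula for $\tau_u$, they also preserve smoothness in a parameter on which $H$ depends smoothly.

We call a self-adjoint interaction $V$ {\it null} at $\psi$ if $V_x\psi=0$ for all $x$. For every self-adjoint interaction $A$, the interaction $\cM(A)-\langle A\rangle$ with terms $\cM(A_x)-\langle A_x\rangle$ is null. In particular $\bH=\cM(H)-\langle H\rangle$ is null.

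Along a smooth path $H(t)$ of such interactions, let $K=\cR(\dot H)$ and $\i\dot W=KW$, $W(0)=1$. Since $\dot E=\langle\dot H\rangle$, (\ref{split}) gives
\begin{equation}\label{kato}
\partial_t\bH+\i[K,H]=\cM(\dot H)-\langle\dot H\rangle .
\end{equation}
Applying this to $\psi$ yields $\bH(\dot\psi+\i K\psi)=0$, so that $\psi(t)=W(t)\psi(0)$ up to a phase. Integrating (\ref{kato}) gives
\begin{equation}\label{flow}
W(t)^*\bH(t)W(t)=\bH(0)+\int_0^tW^*\big(\cM(\dot H)-\langle\dot H\rangle\big)W\,ds ,
\end{equation}
and the integrand is null at $\psi(0)$.

\subsection{The energy bound}

\begin{lem}\label{lemrel}
{\bf Stab} holds if and only if every interaction $V$ null at $\psi(t)$ satisfies
\begin{equation}\label{rel}
\pm V\le C\,\bH(t),
\end{equation}
where $C$ depends on $V$ only through its localisation constants.
\end{lem}
\proof
Assume {\bf Stab}. For every $u$, $\psi$ is an eigenvector of $H+uV$ with eigenvalue $E$. For $|u|\le u_0$, the lowest eigenvalue is continuous in $u$ and at distance at least $\gamma/2$ from all others. It equals $E$ at $u=0$, hence on the whole interval. Thus $\bH\pm u_0V\ge0$.

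Conversely, assume (\ref{rel}) and let $V$ be any self-adjoint interaction. Let $u_*\le1$ be maximal such that $H+uV$ has a simple ground state with gap at least $\gamma/2$ for $0\le u\le u_*$. Apply (\ref{flow}) to this path. Up to a constant, $H+uV$ is unitarily equivalent to $\bH+uV'$ with $V'$ null at $\psi$. This operator annihilates $\psi$ and dominates $(1-Cu)\bH$, so its gap is at least $(1-Cu)\gamma$. By continuity, $u_*\ge\min(1,1/2C)$. The same applies to $-V$.
\qed

We assume (\ref{rel}) until the end of Section \ref{secsurv}.

\begin{lem}\label{lemsq}
For every self-adjoint interaction $A$ and $0<u\le1$,
\begin{equation}\label{sq}
\pm(A-\langle A\rangle_t)\le C\big(u^{-1}\bH(t)+u\vol\big).
\end{equation}
\end{lem}
\proof
By (\ref{split}), $A-\langle A\rangle$ is the sum of a null interaction, to which (\ref{rel}) applies, and of $\i[H,B]$ with $B=\cR(A)$. Since $\|[B,[B,H]]\|\le C\vol$, Taylor's formula gives
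\[
0\le\e^{\mp\i uB}\bH\e^{\pm\i uB}\le\bH\pm\i u[H,B]+Cu^2\vol .
\]
It remains to divide by $u$.
\qed

\subsection{The dressed Hamiltonian}

The next lemma recasts the expansion of \cite{BDF} as an approximate conservation law. It is proven in the Appendix.

\begin{lem}\label{lemdress}
For each $n\ge2$ there is a self-adjoint $\Theta(t)$, vanishing at flat times, such that $\Theta/\eps$ is a smooth interaction and the operators $U=\e^{-\i\Theta}$ and $X=U\bH U^*$ satisfy
\begin{equation}\label{inv}
\dot X+\frac\i\eps[H,X]=UVU^*+\cO(\eps^n),
\end{equation}
with $V$ null at $\psi(t)$.
\end{lem}

We record two consequences. For a self-adjoint interaction $A$ we have $U^*AU=A+\cO(\eps)$. Conjugating (\ref{sq}) by $U$ therefore gives
\begin{equation}\label{sqX}
\pm(A-\langle A\rangle_t)\le C\big(u^{-1}X+(u+\eps)\vol\big),\qquad 0<u\le1 .
\end{equation}
Next, $X-\bH=-\i[\Theta,H]+\cO(\eps^2)$, and the commutator has zero mean in $\psi$. Applying (\ref{sq}) with $u=\eps$ to $(X-\bH)/\eps$, and arguing likewise with $U^*$ in place of $U$, we get
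\begin{equation}\label{comp}
X\le C(\bH+\eps^2\vol),\qquad \bH\le C(X+\eps^2\vol).
\end{equation}
At flat times, $X=\bH$.

\section{Energy balance}\label{secen}

\noindent{\bf Proof of Theorem \ref{thmen}:}\ \
Let $a(t)=\vol^{-1}\tr\rho(t)X(t)\ge0$, so that $a(0)=e(0)$. By (\ref{rel}), $\pm UVU^*\le CX$. Hence (\ref{lind}) and (\ref{inv}) give, for all $g$,
\begin{equation}\label{bal}
\Big|\dot a-\frac\lambda\vol\tr\big(\rho\,\cL_t^*(X)\big)\Big|\le C(a+\eps^n).
\end{equation}
Since $\cL_t^*(X)$ is an interaction, Gronwall's lemma yields
\begin{equation}\label{aup}
a(t)\le C(e(0)+\lambda+\eps^n).
\end{equation}
Together with (\ref{comp}), or with $X=\bH$ at flat times, this proves (\ref{enup}).

Let now $\rho(0)=P(0)$. We have $\cL_t^*(X)=\cL_t^*(\bH)+\cO(\eps)$ and $\langle\cL_t^*(\bH)\rangle_t=b(t)\vol$. By (\ref{sqX}), optimised in $u$, the quantity $\vol^{-1}\tr\rho\cL_t^*(X)$ differs from $b$ by at most $C(\sqrt a+\eps)$. Inserting (\ref{aup}) and using $\lambda\eps^{n/2}\le g$, we get
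\[
|\dot a-\lambda b|\le Ca+C(g+\lambda^{3/2}+\eps^n),\qquad a(0)=0 .
\]
Integrating the upper and lower differential inequalities gives (\ref{entwo}) for $a$, with $\eps^n$ in place of $\eps^2$. We pass to $e$ as before.

The first bound in (\ref{obs}) is (\ref{sq}), optimised in $u$. For the second, split $A$ by (\ref{split}). The null part contributes at most $C\int_0^te$. With $B=\cR(A)$, equation (\ref{lind}) gives
\[
\tr\big(\rho\,\i[H,B]\big)=\eps\,\partial_t\tr(\rho B)-\eps\tr(\rho\dot B)-g\tr\big(\rho\cL_t^*(B)\big).
\]
The time integral of this is $O(\eps\vol)$, since $g\le\eps$.
\qed

Under the assumption of Remark \ref{remen} iv), (\ref{bal}) and $X=\bH+\cO(\eps)$ give $\dot a\le(C-\kappa\lambda)a+\lambda(\nu+C\eps)+C\eps^n$. The claim made there follows from $\lambda\int_0^t\e^{-\kappa\lambda(t-s)}ds\le1/\kappa$ and (\ref{comp}).

\section{Survival probability}\label{secsurv}

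We bound $\tr\rho^2$ from above, and bound $\rho$ from below by the trajectory without jumps. Both estimates concern exponentially rare events, on which the mean energy gives no information. We therefore propagate an exponential weight in the energy.

\subsection{A weight of finite range}

Set
\begin{equation}
\mu=\lambda+\eps,\qquad R=\mu^{-\alpha/4d},\qquad \theta(t)=\mu^{\alpha/2}\e^{-C_*t},\qquad \sigma=\lambda(\lambda/\theta+\eps).
\end{equation}
The constant $C_*$ is chosen below. Until that choice is made, no constant $C$ depends on it. We take $\mu$ so small that $R\ge r_0$ and $\lambda\le\theta\le1$.

The interaction $F=(X-\bH)/\eps$ is smooth. Let $F^R=\sum_xF_x^R$ be its truncation to range $R$. Then $F-F^R$ and its time derivative are $\cO(R^{-m})$ for every $m$, hence $\cO(\mu^{n+1})$. Define
\[
Y=\bH+\eps F^R+\mu^n\vol,\qquad Z=\dot Y+\frac\i\eps[H,Y]=\dot Y+\i[H,F^R].
\]
For small $\mu$, (\ref{inv}) and (\ref{rel}) give
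\begin{equation}\label{YZ}
Y\ge X+\tfrac12\mu^n\vol,\qquad \pm Z\le CY .
\end{equation}
Both $Y$ and $Z$ are sums over $x$ of uniformly bounded terms supported in $\Lambda_{3R}(x)$.

The next lemma replaces an imaginary time by finitely many real times. Real times preserve inequalities such as (\ref{YZ}).

\begin{lem}\label{lemim}
There are $k\in\mathbb N$ and $c_0,\dots,c_{k-1}\in\mathbb C$, depending only on $n$ and $\alpha$, such that for small $\mu$, all $v\in[-1,1]$ and all $B$ supported in a ball of radius $3R$,
\begin{equation}\label{im}
\Big\|\e^{v\theta Y}B\e^{-v\theta Y}-\sum_{j=0}^{k-1}c_j\,\e^{-\i jv\theta Y}B\e^{\i jv\theta Y}\Big\|\le C\mu^n\|B\| .
\end{equation}
\end{lem}
\proof
In a nonzero nested commutator $[Y_{x_p},\dots,[Y_{x_1},B]]$, the site $x_j$ lies within $6R$ of one of the $j$ earlier centres. This leaves at most $CjR^d$ choices for it, so that $\|{\rm ad}_Y^p(B)\|\le p!\,(CR^d)^p\|B\|$, as in \cite{ADH}. Take $k\ge4n/\alpha$, and note that $\theta R^d\le\mu^{\alpha/4}$. On the disc $|z|\le k$, the function $f(z)=\e^{-\i zv\theta Y}B\e^{\i zv\theta Y}$ then differs from its Taylor polynomial of degree $k-1$ by at most $C\mu^n\|B\|$. By Lagrange interpolation, there are $c_j$ with $p(\i)=\sum_jc_jp(j)$ for all polynomials $p$ of degree less than $k$. Finally, $f(\i)=\e^{v\theta Y}B\e^{-v\theta Y}$.
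\qed

\subsection{The evolution between jumps}

Let $z_l=\langle\Gamma_l\rangle_t$ and $\Gamma_l'=\Gamma_l-z_l$. Equation (\ref{lind}) reads
\begin{equation}\label{unrav}
\dot\rho=\cG\rho+\rho\,\cG^*+\lambda\sum_l\Gamma_l'\rho\Gamma_l'^*,\qquad \cG=-\frac\i\eps H+\lambda D,
\end{equation}
where $D=\sum_l(\bar z_l\Gamma_l-\frac12|z_l|^2-\frac12\Gamma_l^*\Gamma_l)$. Note that $\langle D\rangle_t=-\frac12\beta\vol$. Let $D_1,D_2$ be the self-adjoint real and imaginary parts of $D+\frac12\beta\vol$. By (\ref{sqX}) with $u=\lambda/\theta$,
\begin{equation}\label{Dbd}
\pm\lambda D_j\le C(\theta Y+\sigma\vol),\qquad j=1,2 .
\end{equation}

Put $G=\e^{\theta Y}\ge1$ and
\[
S=G^{-1}\big(\partial_tG^2+G^2\cG+\cG^*G^2\big)G^{-1}.
\]
Since $\partial_t+\frac\i\eps[H,\cdot\,]$ is a derivation, Duhamel's formula gives
\[
S=2\dot\theta Y+\theta\int_{-1}^1\e^{v\theta Y}Z\e^{-v\theta Y}dv+2\lambda\re\big(GDG^{-1}\big).
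\]
Apply Lemma \ref{lemim} to each term of $Z$ and of $D+\frac12\beta\vol$. The right hand sides of the bounds on $Z$ in (\ref{YZ}) and on $D_j$ in (\ref{Dbd}) commute with $Y$, so these bounds hold for each real time conjugate in (\ref{im}). The remainders are at most $C\theta\mu^n\vol\le C\theta Y$. Therefore
\begin{equation}\label{Sbd}
S\le(C-2C_*)\,\theta Y-\lambda\beta\vol+C\sigma\vol .
\end{equation}

\subsection{The jumps}

Let $\xi=G\rho G\ge0$ and $y=\tr(Y\xi^2)/\tr\xi^2$. For a family $B=(B_l)$, put
\[
q(B)=\sum_l\tr(\xi B_l\xi B_l^*)=\sum_l\|\xi^{1/2}B_l\xi^{1/2}\|_2^2 ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Then $\sqrt q$ is a seminorm. Differentiating $\tr\xi^2=\tr(G^2\rho G^2\rho)$ by means of (\ref{unrav}), we find
\begin{equation}\label{dxi}
\partial_t\tr\xi^2=2\tr(S\xi^2)+2\lambda\,q(G\Gamma'G^{-1}).
\end{equation}

\begin{lem}\label{lemjump}
We have $\lambda\,q(G\Gamma'G^{-1})\le C(\theta y+\sigma\vol)\tr\xi^2$.
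\end{lem}
\proof
We split each jump operator into a part that creates excitations and a part that removes them:
\[
\Gamma_l^\pm=\frac12\Gamma_l'\pm\frac1{2\pi\i\,w(0)}\int w(u)\,\frac{\tau_u(\Gamma_l')-\Gamma_l'}u\,du .
\]
The quotient equals $\int_0^1\tau_{vu}(\i[H,\Gamma_l'])dv$, so $\Gamma_l^\pm$ is localised at $x_l$. A matrix element of $\Gamma_l'$ that raises the energy by $\omega$ is multiplied by
\[
\frac12\pm\frac1{2\pi w(0)}\int_0^\omega\hat w,
\]
which equals $\frac12(1\pm{\rm sgn}\,\omega)$ for $|\omega|\ge\gamma$. As $\langle\Gamma_l'\rangle_t=0$, it follows that $\Gamma_l^-\psi=0$ and $(\Gamma_l^+)^*\psi=0$. The interactions $\sum_l(\Gamma_l^-)^*\Gamma_l^-$ and $\sum_l\Gamma_l^+(\Gamma_l^+)^*$ are thus null, and bounded by $C\bH$.

Now $\Gamma_l'=U\Gamma_l^+U^*+U\Gamma_l^-U^*$ up to an error of norm $C\eps$. By Lemma \ref{lemim}, $G\Gamma'G^{-1}$ is therefore a linear combination, with fixed coefficients, of $2k$ families
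\[
B_l=\e^{-\i j\theta Y}U\Gamma_l^\pm U^*\e^{\i j\theta Y},
\]
plus a family whose members have norm at most $C(\eps+\mu^n)$. For each of the $2k$ families, one of the sums $\sum_lB_l^*B_l$ and $\sum_lB_lB_l^*$ is at most $CY$, and the other is at most $C\vol$. By the Cauchy--Schwarz inequality,
\[
q(B)\le\sum_l\|B_l\xi\|_2\,\|B_l^*\xi\|_2\le C\sqrt{y\vol}\,\tr\xi^2 .
\]
The remaining family contributes at most $C(\eps+\mu^n)^2\vol\tr\xi^2$. To conclude, use $\lambda\sqrt{y\vol}\le\theta y+\lambda^2\vol/\theta$, together with $\lambda\eps^2\le\sigma$ and $\lambda\mu^n\vol\le2\theta y$.
\qed

\noindent{\bf Proof of Theorem \ref{thmsurv}:}\ \
Choose $C_*$ so large that the coefficient of $\theta Y$ in (\ref{Sbd}) is negative, and so that the total coefficient of $\theta y$ obtained from (\ref{Sbd}), (\ref{dxi}) and Lemma \ref{lemjump} is negative too. From now on $\theta$ is comparable to $\mu^{\alpha/2}$, and
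\begin{equation}\label{sigeta}
\sigma/\theta+\mu^n\le C\eta .
\end{equation}
We obtain
\[
\partial_t\log\tr\xi^2\le-2\lambda\beta\vol+C\sigma\vol .
\]
Since $t=0$ is flat, $Y(0)\psi(0)=\mu^n\vol\psi(0)$, so that $\log\tr\xi(0)^2=4\theta(0)\mu^n\vol$. Since $G\ge1$, we have $\tr\rho^2\le\tr\xi^2$. Hence
\begin{equation}\label{upper}
\log\tr\rho(t)^2\le-2\lambda\vol\int_0^t\beta+C\eta\vol .
\end{equation}

For the lower bound, let $\dot\phi=\cG\phi$ with $\phi(0)=\psi(0)$. The last term of (\ref{unrav}) is nonnegative, so Duhamel's formula gives $\rho\ge|\phi\rangle\langle\phi|$. Let $\varphi=\phi/\|\phi\|$ and $y'=\langle\varphi,Y\varphi\rangle$. By (\ref{Sbd}) and (\ref{Dbd}) respectively,
\begin{align}
\partial_t\log\|G\phi\|^2&\le-\lambda\beta\vol+C\sigma\vol,\nonumber\\
\partial_t\log\|\phi\|^2&\ge-\lambda\beta\vol-C(\theta y'+\sigma\vol).\label{lower}
\end{align}
Put $r=\log\|G\varphi\|^2$. Jensen's inequality gives $2\theta y'\le r$. Subtracting the two lines, we get $\dot r\le C(r+\sigma\vol)$, with $r(0)=2\theta(0)\mu^n\vol$. By Gronwall's lemma and (\ref{sigeta}), $r\le C\theta\eta\vol$, so that $y'\le C\eta\vol$.

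Inserting this into (\ref{lower}) proves the first part of (\ref{branch}). The second part follows from $X\le Y$ and (\ref{comp}), or from $X=\bH$ at flat times. Finally,
\[
\|\phi\|^2\le\|\rho\|\le(\tr\rho^2)^{1/2},
\]
which with (\ref{upper}) gives (\ref{surv}) and (\ref{pur}).
\qed

\section{Stability of the gap}\label{secstab}

In this section $\psi(0)=\Omega=\bigotimes_x\Omega_x$, and (\ref{rel}) is no longer assumed. For $J\subset\Lambda$, let $Q_J=1-\bigotimes_{x\in J}|\Omega_x\rangle\langle\Omega_x|$ and $\cN_J=\sum_{x\in J}Q_{\{x\}}$, and put $\cN=\cN_\Lambda$. The interaction $\cN(t)=W(t)\cN W(t)^*$ is null at $\psi(t)$. It counts the defects relative to the ground state.

\begin{lem}\label{lempei}
Every interaction $V$ null at $\psi(t)$ satisfies $\pm V\le C\cN(t)$. Consequently, {\bf Stab} is equivalent to
\begin{equation}\label{pei}
\cN(t)\le C\bH(t).
\end{equation}
\end{lem}
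\proof
Conjugating by $W(t)$, we may assume that $V$ is null at $\Omega$. Let $\E_J$ be the partial expectation in the state $\Omega$ over the complement of $J$. It is a contraction which fixes the operators supported in $J$. It preserves self-adjointness and the property of annihilating $\Omega$. Taking differences of $\E_{\Lambda_r(x)}(V_x)$ for consecutive $r$, we write
\begin{equation}\label{tele}
V=\sum_x\sum_{r\ge0}V_{x,r},\qquad V_{x,r}=V_{x,r}^*,\qquad V_{x,r}\Omega=0,\qquad \|V_{x,r}\|\le C_m'(1+r)^{-m},
\end{equation}
with $V_{x,r}$ supported in $\Lambda_r(x)$. A self-adjoint $B$ supported in $J$ with $B\Omega=0$ equals $Q_JBQ_J$, so that
\begin{equation}\label{union}
\pm B\le\|B\|Q_J\le\|B\|\cN_J .
\end{equation}
Summing over $x$ and $r$ proves the first claim. The second follows from Lemma \ref{lemrel}.
\qed

\noindent{\bf Proof of Corollary \ref{corsucc}:}\ \
If $\delta\ge C'\eta$ with $C'$ large, then (\ref{branch}) and Markov's inequality give $p_\delta\ge\frac12\e^{-\vol(\lambda\int\beta+C\eta)}$. On the other hand, $p_\delta$ is at most $\|\rho\|$ times the number of eigenvalues of $\bH$ in $[0,\delta\vol]$. By (\ref{pei}) and the min-max principle, this number is at most
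\[
\sum_{j\le C\delta\vol}\binom{\vol}{j}d_0^{\,j}\le\e^{C\vol\delta\log(1/\delta)} .
\]
We conclude by (\ref{surv}).
\qed

\noindent{\bf Proof of Theorem \ref{thmstab} a):}\ \
Fix $t$, and let $V=-\cN(t)^R$ be the truncation to range $R$. Its terms have norm at most one, and its localisation constants do not depend on $R$. For $0<u\le\min(1,u_0(R))$, apply (\ref{flow}) to the path joining $H$ to $H+uV$. This gives $\bH+uV'\ge0$, with $V'$ null at $\psi(t)$.

Along this path the filter and the transport change by $\cO(u)$, and $V=-\cN(t)+\cO(1/R)$. Hence $V'+\cM(\cN(t))$ is $(u+1/R)$ times a null interaction. By Lemma \ref{lempei},
\[
\cM(\cN(t))\le u^{-1}\bH+C(u+1/R)\,\cN(t).
\]
For $|v|\le1$, the same lemma applied to $\tau_{-v}(\cN(t))$ gives $\cN(t)\le C\tau_v(\cN(t))$. Since $w\ge0$ and $w(0)>0$, it follows that $\cM(\cN(t))\ge c\,\cN(t)$. Choosing $R$ large and then $u$ small, we obtain (\ref{pei}).
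\qed

\noindent{\bf Proof of Theorem \ref{thmstab} b):}\ \
Assume uniqueness for each $t$. The operator $\tilde H=W^*\bH W$ is translation invariant and null at $\Omega$, and $\tilde H\ge\gamma Q_\Lambda$. We show in four steps that $\cN\le C\tilde H$, which is (\ref{pei}).

\medskip
{\it Step 1.} For each $\zeta>0$ there is $C_\zeta$ such that, for all $t$ and $L$,
\begin{equation}\label{soft}
\cN\le\zeta L+C_\zeta\tilde H .
\end{equation}
Suppose not. Then there are $t_j$, $L_j$ and states $\omega_j$ with $\omega_j(\cN(t_j))>\zeta L_j+j\,\omega_j(\bH(t_j))$. By averaging, we may take $\omega_j$ translation invariant. Since $\cN(t)\le L\bH(t)/\gamma$, we have $L_j\to\infty$. Since $\cN\le L$, we have $\omega_j(\bH(t_j))/L_j\to0$.

Along a subsequence, $t_j\to t$, and both $\omega_j$ and the ground states $\psi(t_j)$ converge on local observables to translation invariant states of the infinite chain. The two limits have the same energy per site. This energy is minimal: restricting any translation invariant state $\omega$ to $L$ sites gives a trial state on the ring, so that $E(t_j)\le L_j\,\omega(h_0(t_j))+C$. By uniqueness the limits coincide. The operator $W(t_j)Q_{\{0\}}W(t_j)^*$ is localised uniformly in $j$, so its expectations in $\omega_j$ and in $\psi(t_j)$ differ by $o(1)$. But the first exceeds $\zeta$ and the second vanishes, a contradiction.

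\medskip
{\it Step 2.} For an interval $I$, put $\tilde H_I=\E_I(\tilde H)$. Then
\begin{equation}\label{locgap}
\tilde H_I\Omega=0,\qquad \tilde H_I\ge\gamma Q_I .
\end{equation}
Write $\tilde H=\sum k_{x,r}$ as in (\ref{tele}), and consider a partition of the ring into $M$ intervals. If $\Lambda_r(x)$ lies in one of them, then $\sum_I\E_I(k_{x,r})=k_{x,r}$. For the other balls, which we call cut, we apply (\ref{union}) to $k_{x,r}$ and to each $\E_I(k_{x,r})$. This gives
\begin{equation}\label{cut}
\pm\Big(\tilde H-\sum_I\tilde H_I\Big)\le2\sum_{\Lambda_r(x)\ {\rm cut}}\|k_{x,r}\|\,\cN_{\Lambda_r(x)} .
\end{equation}
At most $(2r+1)M$ balls of radius $r$ are cut. Hence the right hand side has norm at most $CM$. Its average over the $L$ rotations of the partition is at most $\hat C(M/L)\,\cN$, for a constant $\hat C$ independent of $\zeta$.

\medskip
{\it Step 3.} Let $\chi$ be a state on an interval $I$. Place copies of $\chi$ on $M=\lfloor L/|I|\rfloor$ consecutive translates of $I$, and $\Omega$ on the remaining interval. Evaluating (\ref{soft}) in this state and using (\ref{cut}), we get
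\[
M\chi(\cN_I)\le\zeta L+C_\zeta M\big(\chi(\tilde H_I)+C\big).
\]
Since $L\le2M|I|$ and $\chi$ is arbitrary, $\cN_I\le2\zeta|I|+C_\zeta(\tilde H_I+C)$. Multiply on both sides by $Q_I$. This leaves $\cN_I$ and $\tilde H_I$ unchanged and turns the constants into multiples of $Q_I$. By (\ref{locgap}),
\begin{equation}\label{window}
\cN_I\le\gamma^{-1}\big(2\zeta|I|+C_\zeta'\big)\tilde H_I .
\end{equation}

{\it Step 4.} Let $\ell\le L$. Partition the ring into $\lfloor L/\ell\rfloor$ intervals with lengths between $\ell$ and $2\ell$. Insert (\ref{window}) into (\ref{cut}) and average over rotations:
\[
\tilde H\ge\Big(\frac\gamma{4\zeta\ell+C_\zeta'}-\frac{\hat C}\ell\Big)\cN .
\]
Take $\zeta=\gamma/16\hat C$, and then an integer $\ell\ge C'_\zeta/4\zeta$. The bracket is at least $\hat C/\ell$. For rings with $L<\ell$, the gap alone gives $\tilde H\ge(\gamma/\ell)\cN$. This proves (\ref{pei}).

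\medskip
Conversely, assume {\bf Stab}, and let $\omega$ be a translation invariant minimiser. Tiling the chain with copies of the ground state of the ring and averaging over translations shows that $L\,\omega(h_0)\le E+C$. The restriction of $\omega$ to $L$ sites, viewed as a state on the ring, therefore has $\omega(\bH)\le C$. Apply (\ref{sq}) with $u=L^{-1/2}$ to the sum of the translates of a self-adjoint local observable $B$. We get $|\omega(B)-\langle B\rangle_t|\le CL^{-1/2}$. So $\omega$ is the limit of the ground states of the rings, and is unique.
\qed

\section{Example}\label{secex}

We construct a gapped chain on which the Lieb--Robinson order $g/\eps^2$ is attained. Take spins $1/2$ on a ring, with basis $|0\rangle,|1\rangle$. Let $n_x=|1\rangle\langle1|_x$ and let $\sigma_x$ be the spin flip at $x$. Set
\[
\cN=\sum_xn_x,\qquad {\cal D}=\sum_xn_x(1-n_{x+1}),\qquad {\cal T}=\sum_xn_{x-1}\,\sigma_x\,(1-n_{x+1}).
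\]
The operator ${\cal D}$ counts the domains of ones. The operator ${\cal T}$ moves their right ends and commutes with ${\cal D}$. Consider
\begin{equation}\label{ex}
H(t)={\cal D}+\kappa(t){\cal T}+n_0+f(t)\cN,\qquad \Gamma_x=\sigma_x .
\end{equation}
Here $\kappa$ is smooth, not identically zero, supported in $(0,1/2)$, and $0\le\kappa\le1/4$. The smooth function $f\ge0$ vanishes on $[0,1/2]$ and equals $1$ near $t=1$.

Since $\pm{\cal T}\le\sum_xn_{x-1}(1-n_{x+1})\le2{\cal D}$, we have $H(t)\ge\frac12{\cal D}+n_0$. Thus {\bf Reg} and {\bf Spec} hold with $\gamma=1/2$, and the ground state is $\Omega=|0\cdots0\rangle$ at all times. For $t\le1/2$, the state $|1\cdots1\rangle$ is a second phase, which the term $n_0$ lifts by a finite energy only.

\begin{prop}
For the model (\ref{ex}) with $\rho(0)=P(0)$,
\[
\liminf_{L\to\infty}e(1)\ \ge\ c\,\frac g{\eps^2}-C\Big(\frac g{\eps^2}\Big)^2-\frac g\eps .
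\]
In particular, if $g=c_0\eps^2$ with $c_0$ small, the energy density stays bounded away from zero as $\eps\to0$, although $g/\eps\to0$.
\end{prop}
\proof
On $[1/2,1]$ the Hamiltonian is diagonal, so $\tr\rho\,n_x$ changes by at most $\lambda$. As $H(1)\ge\cN$, it suffices to estimate $\tr\rho(1/2)n_x$.

Let $n_x(s)$ be the Heisenberg evolution of $n_x$ between the times $s$ and $1/2$, without dissipator. It annihilates $\Omega$. By the Lieb--Robinson bound \cite{LR}, the operators obtained from $n_x$ by at most two Hamiltonian evolutions and two applications of $\cL^*$ are supported within a distance $C/\eps$ of $x$, up to exponential tails. Each application of $\cL^*$ thus costs a factor $C/\eps$. Iterating Duhamel's formula twice, we get
\[
\tr\rho(1/2)n_x=\lambda\int_0^{1/2}\sum_y\langle\sigma_y\Omega,n_x(s)\sigma_y\Omega\rangle\,ds+O(\lambda^2/\eps^2).
\]
Average over $x$ and let $L\to\infty$. By the same bound, the term $n_0$ and the finite size of the ring disappear in this limit. The integrand becomes the mean length, at time $1/2$, of a domain created with length one at time $s$.

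The length $m\ge1$ performs a nearest neighbour quantum walk on the half line, for the time $v=\eps^{-1}\int_s^{1/2}\kappa$. By the method of images, its distribution is
\[
\big(J_{m-1}(2v)+J_{m+1}(2v)\big)^2=\frac{m^2}{v^2}J_m(2v)^2,
\]
where $J_m$ are the Bessel functions. Since $\sum_{m\ge1}J_m^2\le1/2$, the probability that $m\le v/2$ is at most $1/8$. The mean length is therefore at least $v/3$, and the integral is at least $c/\eps$.
\qed

\section{Appendix: Locality and dressing}

\noindent{\bf Proof of Lemma \ref{lemloc}:}\ \
An operator is localised at $x$ exactly when it is a sum over $r$ of terms supported in $\Lambda_r(x)$, with norms decaying faster than any power of $r$. This settles products. The commutator of terms supported in $\Lambda_r(x)$ and $\Lambda_{r'}(y)$ is supported in $\Lambda_{r+2r'}(x)$, and it vanishes for all but $C(1+r+r')^d$ sites $y$. This gives the claim for $[A,B]$, and the same count applies to $\cL_t^*(B)$.

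For ii), it suffices to find an approximation in $\Lambda_r(x)$ with error $O(r^{-m})$ when $r\ge C(1+|u|)^4$. For smaller $r$ the trivial bound gives constants polynomial in $|u|$. Replace $B$ by $B^{r/4}$, and keep only the terms of $A$ with radius at most $\sqrt r$. The sum of the norms of the terms containing a given site, weighted by the sizes of their supports, is bounded independently of $r$. By the Lieb--Robinson bound \cite{LR,NSY1}, the truncated evolution of $B^{r/4}$ therefore lies within $Cr^d\e^{C|u|-c\,r'/\sqrt r}$ of an operator supported in $\Lambda_{r'}(x)$, for every $r'\ge r$. By Duhamel's formula, restoring the omitted terms costs at most $C|u|r^{-m}$ for every $m$.
\qed

\noindent{\bf Proof of Lemma \ref{lemdress}:}\ \
We look for $\Theta=\sum_{j=1}^n\eps^j\Theta_j$, with $\Theta_j$ smooth self-adjoint interactions. Define $\Xi$ by
\[
H+\eps\,\Xi=U^*HU-\i\eps U^*\dot U=\e^{\i\Theta}H\e^{-\i\Theta}-\eps\int_0^1\e^{\i u\Theta}\dot\Theta\,\e^{-\i u\Theta}du .
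\]
Differentiating $X=U\bH U^*$ gives
\begin{equation}\label{conj}
U^*\Big(\dot X+\frac\i\eps[H,X]\Big)U=\partial_t\bH+\i[\Xi,H].
\end{equation}
By Taylor's formula and Lemma \ref{lemloc},
\[
\Xi-K=\sum_{j=1}^n\eps^{j-1}\big(\i[\Theta_j,H]+L_j\big)+\cO(\eps^n),\qquad L_1=-K .
\]
For $j\ge2$, $L_j$ is a self-adjoint linear combination of the $\dot\Theta_i$ and of iterated commutators of the $\Theta_i$ with $H$ or with the $\dot\Theta_i$, all indices being less than $j$.

Define recursively $\Theta_j=\cR(L_j)$. By (\ref{split}), $\i[\Theta_j,H]+L_j=\cM(L_j)$. Hence $\Xi=K+\cM(\hat L)+\cO(\eps^n)$, with $\hat L=\sum_j\eps^{j-1}L_j$. By (\ref{kato}), the right hand side of (\ref{conj}) equals $V+\cO(\eps^n)$, where
\[
V=\cM(\dot H)-\langle\dot H\rangle+\i[\cM(\hat L),H].
\]
This interaction is null, because $\psi$ is an eigenvector of $H$ and of each $\cM(\hat L_x)$. At a flat time, $K$ vanishes together with all its derivatives, and by induction so do all the $\Theta_j$.
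\qed

\end{document}
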